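# Complexity Dichotomies for RCC8 and Set Constraints via Domination on Products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the complexity of two families of infinite-domain constraint satisfaction problems (CSPs) about regions. The first consists of the first-order expansions of the basic relations of the region connection calculus RCC8. The second consists of the set constraint languages that contain inclusion, disjointness and disequality. Relations of any arity are allowed, and we prove that every CSP in either family is in Datalog or NP-complete. For RCC8 this confirms the infinite-domain tractability conjecture and extends the known classification for binary relations. The proofs use a form of domination resembling the one that was developed for algebraic products of $(\mathbb Q;<)$. We evaluate a polymorphism on a product of independent copies of the template and show that at least two of its arguments dominate the inclusion order. The remaining information is governed by monotone operations on finite chains.

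**Key words.** constraint satisfaction, spatial reasoning, set constraints, polymorphisms, Ramsey theory, Datalog

## 1. Introduction

We first recall the background, then describe the results and the method, and finally outline the article.

### Background

The CSP of a finite structure is in P or NP-complete, by the theorem of Bulatov [13] and Zhuk [25]. The *infinite-domain tractability conjecture* [11] predicts the same for reducts of finitely bounded homogeneous structures. It is open in general. Its main applications are in qualitative temporal and spatial reasoning.

The standard formalism for topological reasoning is *RCC8* [20]. It has eight basic relations between regions. Renz and Nebel [23] found a maximal tractable set of binary RCC8 relations, and Renz [21] showed that exactly three maximal tractable sets contain the basic relations. Relations of higher arity, such as "if $x$ touches $y$ then $u$ is inside $v$", are not covered by these results.

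For arbitrary arities, Kompatscher and Van Pham [17] classified the reducts of the random partial order. Bodirsky and Bodor [6] classified the first-order expansions of the basic relations of RCC5, the coarsening of RCC8 that ignores boundaries. To our knowledge, the problem for RCC8 has remained open.

*Set constraints* ignore boundaries too, but they may use union, intersection and complement. Drakengren and Jonsson [14] showed that the language $\{\subseteq,\parallel,\neq\}$, where $\parallel$ is disjointness, is tractable, and they studied extensions of it. Bodirsky and Hils [7] found a large tractable extension $\mathcal{EI}$ and proved that it is maximal. A classification of all set constraint languages is asked for in [19, Question 21]. These templates are in general outside the scope of the tractability conjecture, since the atomless Boolean algebra has doubly exponentially many orbits of $n$-tuples.

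### Contributions

**Topological constraints.** The CSP of every first-order expansion of the basic relations of RCC8 is in Datalog or NP-complete, and the border is the one predicted by the tractability conjecture (Theorem 4.7).

**Set constraints.** The CSP of every set constraint language that contains $\subseteq$, $\parallel$ and $\neq$ is in Datalog or NP-complete (Theorem 5.10). This answers the question from [19] for all extensions of the basic language of Drakengren and Jonsson. Languages that lack these relations are not classified here.

**Method.** Bodirsky, Jonsson, Martin, Mottet and Semanišinová [8] classified the first-order expansions of algebraic powers of $(\mathbb Q;<)$. They move the arguments of a polymorphism by automorphisms until the order in one factor is *dominated* by a chosen argument. This separates that order from the other factors.

Our templates are not algebraic products, but they contain independent copies of themselves, and a similar form of domination holds on a product of such copies. We show that a pseudo-Siggers polymorphism has two arguments that dominate inclusion. This separates inclusion from the other data, such as contact, tangency and overlap. For these data, the pseudo-Siggers identity turns into a pair of inequalities between monotone operations, which no projections satisfy.

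We also use the reduction to a finite CSP over types from [9], and the distinction between inner and outer clauses from [7]. Arguments based on the transitivity of inclusion and the monotonicity of overlap appear for RCC5 in [6].

### Outline

Section 2 collects the tools that we cite. Section 3 proves the domination lemma. Section 4 treats RCC8 and Section 5 treats set constraints; these two sections are independent. Section 6 lists open problems.

## 2. Constraint Satisfaction Problems

This section fixes terminology and states the known results that we need. We refer to [5] for the standard facts.

### 2.1. Basic Definitions

Let $\mathfrak A$ be a countable structure with a finite relational signature. Then $\mathrm{CSP}(\mathfrak A)$ is the problem of deciding whether a given conjunction of atomic formulas is satisfiable in $\mathfrak A$. It is *in Datalog* if a Datalog program recognises the unsatisfiable instances, and it is then in P.

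A *primitive positive* (pp) formula is an existentially quantified conjunction of atomic formulas. Adding a pp-definable relation does not change the complexity of the CSP. A *polymorphism* is a homomorphism $\mathfrak A^n\to\mathfrak A$. If $\mathfrak A$ is $\omega$-categorical, a relation is pp-definable if and only if all polymorphisms preserve it. We write $[n]=\{1,\dots,n\}$ and apply operations to tuples componentwise.

### 2.2. Model Theory and Algebra

Every $\omega$-categorical structure is homomorphically equivalent to a *model-complete core*. This is a finite or $\omega$-categorical structure whose endomorphisms agree with automorphisms on every finite set.

Let $\pi_1,\pi_2\colon[6]\to[3]$ be the maps with values
$$\pi_1=(1,2,1,3,2,3),\qquad \pi_2=(2,1,3,1,3,2).$$
Note that $\pi_1(i)\ne\pi_2(i)$ for every $i$. For a 6-ary operation $s$, put $s^\pi(x_1,x_2,x_3)=s(x_{\pi(1)},\dots,x_{\pi(6)})$. A polymorphism $s$ is *pseudo-Siggers* if $e_1s^{\pi_1}=e_2s^{\pi_2}$ for some endomorphisms $e_1,e_2$.

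**Theorem 2.1** ([4]). *A model-complete core either has a pseudo-Siggers polymorphism or pp-interprets $K_3$ with finitely many parameters, and not both. In the second case its CSP is NP-hard.*

The tractability conjecture says that, for reducts of finitely bounded homogeneous structures, the CSP is in P in the first case.

The automorphism group of a homogeneous ordered structure whose age is a Ramsey class is *extremely amenable* [16]. We use this property only through the next theorem, which is the canonisation theorem of [10] for the diagonal action of $G$ on $A^n$.

**Theorem 2.2.** *Let $G\le H$ be permutation groups on $A$, with $G$ extremely amenable and $H$ oligomorphic, and let $f\colon A^n\to A$. Then some pointwise limit $f'$ of maps $\beta f(\gamma x_1,\dots,\gamma x_n)$, with $\beta\in H$ and $\gamma\in G$, has the following property. For all $\gamma\in G$ and all tuples $a^1,\dots,a^n$ of equal length, $f'(a^1,\dots,a^n)$ and $f'(\gamma a^1,\dots,\gamma a^n)$ lie in the same $H$-orbit.*

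We call such an $f'$ *diagonally canonical*.

### 2.3. Finite Algebras

A *factor* of an algebra is a quotient of a subalgebra. An algebra is *affine* if its domain carries an abelian group such that $x-y+z$ is a term operation and commutes with all operations. An idempotent algebra with at least two elements is *degenerate* if it is affine or all its operations are projections.

**Theorem 2.3** ([2, 3, 24]). *Let $\mathbf A$ be a finite idempotent algebra without a degenerate factor.*

1. *$\mathbf A$ has a cyclic term operation, that is, one of some arity $p\ge2$ with $c(x_1,\dots,x_p)=c(x_2,\dots,x_p,x_1)$.*
2. *If the operations of $\mathbf A$ preserve a structure with finite signature on the same domain, then the CSP of this structure is in Datalog.*

A subuniverse of a finite idempotent algebra is *critical* if it has least size among those with a degenerate quotient.

**Lemma 2.4.** *Let $S$ be critical.*

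1. *There is no binary term operation $g$ and nonempty proper subuniverse $B\subset S$ with $g(B,S)\cup g(S,B)\subseteq B$.*
2. *Suppose that $S$ maps homomorphically onto an algebra with at least two elements whose operations are monotone for some linear order. Then that algebra has exactly two elements, and its operations are projections.*

*Proof.* Let $S/\theta$ be degenerate. Its subalgebras with at least two elements are degenerate too. Hence every proper subuniverse of $S$ lies in one $\theta$-class.

For (1), the class $b$ of $B$ would satisfy $g(b,x)=g(x,b)=b$ for all $x\in S/\theta$. A projection cannot do this. In the affine case we get $x=g(x,x)=g(x,b)-g(b,b)+g(b,x)=b$ for all $x$, which is impossible.

For (2), any two consecutive elements of the image form a subuniverse. If the image had at least three elements, the preimages of these pairs would be proper, and $\theta$ would have only one class. So the image has two elements. Both fibres are proper subuniverses, so they are the $\theta$-classes. Finally, $x-y+z$ is not monotone on two elements. ∎

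**Lemma 2.5.** *On a two-element chain there are no projections $\sigma,\tau$ of arities $6$ and $3$ with $\tau\le\sigma^{\pi_1}$ and $\tau\le\sigma^{\pi_2}$. The same holds with both inequalities reversed.*

*Proof.* Distinct projections are incomparable, and $\sigma^{\pi_1}\ne\sigma^{\pi_2}$. ∎

## 3. Domination

We now prove the lemma on which both classifications rest. Let $(A,\sqsubseteq)$ be a partial order, let $G$ be a group of its automorphisms, and let $\lhd$ be a subrelation of $\sqsubseteq$. For $a,b\in A^n$ put
$$I(a,b)=\{i\in[n]\mid a_i\sqsubseteq b_i\}.$$
Suppose that for each $n$ certain pairs $(a,b)\in A^n\times A^n$ are called *free*. Informally, their $n$ coordinates lie in independent copies of $A$. We require two properties.

- **(F1)** If $(a,b)$ and $(a',b')$ are free and of equal length, then there is $\gamma\in G$ such that $b_i\lhd\gamma a'_i$ for all $i$, the pair $(a,\gamma b')$ is free, and $I(a,\gamma b')=I(a,b)\cap I(a',b')$.
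- **(F2)** If $(a,b)$ is free and $\pi\colon[n]\to[k]$ is onto, then there is a free pair $(u,v)\in A^k\times A^k$ with $u_{\pi(i)}\lhd a_i$ and $b_i\lhd v_{\pi(i)}$ for all $i$, and with $I(u,v)=\pi(I(a,b))$.

**Lemma 3.1.** *Let $s\colon A^6\to A$ preserve $\lhd$ and $\not\sqsubseteq$. Suppose that, for all arguments and all $\gamma\in G$,*
$$s(a)\sqsubseteq s(b)\iff s(\gamma a)\sqsubseteq s(\gamma b),\qquad s^{\pi_1}(u)\sqsubseteq s^{\pi_1}(v)\iff s^{\pi_2}(u)\sqsubseteq s^{\pi_2}(v).$$
*Then there are distinct $j,j'\in[6]$ such that every free pair $(a,b)$ with $s(a)\sqsubseteq s(b)$ satisfies $a_j\sqsubseteq b_j$ and $a_{j'}\sqsubseteq b_{j'}$.*

*Proof.* For $f\in\{s,s^{\pi_1},s^{\pi_2}\}$ let
$$\mathcal F(f)=\{I(a,b)\mid (a,b)\text{ is free and } f(a)\sqsubseteq f(b)\}.$$
This family does not contain $\emptyset$, because $f$ preserves $\not\sqsubseteq$. It is closed under intersection: given two witnessing pairs, (F1) yields
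$$f(a)\sqsubseteq f(b)\lhd f(\gamma a')\sqsubseteq f(\gamma b').$$

If $\mathcal F(s)$ is empty, there is nothing to prove. Otherwise it has a least member, and we must show that this member is not a singleton $\{i\}$. Suppose that $(a,b)$ witnesses $\{i\}\in\mathcal F(s)$. For $\pi\in\{\pi_1,\pi_2\}$, property (F2) gives a free pair $(u,v)$ with $I(u,v)=\{\pi(i)\}$ and
$$s^\pi(u)\lhd s(a)\sqsubseteq s(b)\lhd s^\pi(v).$$
So $\mathcal F(s^{\pi_1})=\mathcal F(s^{\pi_2})$ contains the disjoint sets $\{\pi_1(i)\}$ and $\{\pi_2(i)\}$, a contradiction. ∎

We call $j$ and $j'$ the *dominating arguments* of $s$.

## 4. The Region Connection Calculus

We describe the template and a Ramsey expansion of it (Section 4.1). We then turn a pseudo-Siggers polymorphism into operations on the eight basic relations (Section 4.2) and derive the dichotomy (Section 4.3).

### 4.1. Networks

A *network* is a set with a partial order $\sqsubseteq$, an irreflexive relation ${\ll}\subseteq{\sqsubseteq}$, and a symmetric *degree* function $d$ with values in $\{0,1,2\}$. We require $d(x,x)=2$ and the following.

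- If $x\sqsubseteq y\ll z$ or $x\ll y\sqsubseteq z$, then $x\ll z$.
- If $x\sqsubseteq y$, then $d(x,z)\le d(y,z)$.
- If $x\ll y$ and $d(x,z)\ge1$, then $d(y,z)=2$.

Write $\sqsubset$ for the strict order. The set $\mathcal B$ of *basic relations* consists of

- equality $\mathsf{EQ}$;
- $\mathsf{NTPP}={\ll}$ and $\mathsf{TPP}={\sqsubset}\setminus{\ll}$, and their converses;
- $\mathsf{DC}$, $\mathsf{EC}$ and $\mathsf{PO}$, which hold for incomparable points of degree $0$, $1$ and $2$.

The axioms restate the composition table of RCC8. The finite networks are exactly the configurations of distinct regular closed regions in Euclidean space [22]. Their Fraïssé limit $\mathfrak R$ is the finitely bounded homogeneous template of RCC8 [12].

We build networks by *closure*. Suppose that some pairs of a finite set are declared to be in $\sqsubseteq$, in $\ll$, or to have degree at least $1$ or $2$. Suppose also that the declared inclusions between distinct points form an acyclic digraph. The least network containing these declarations is as follows.

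- We have $x\sqsubseteq y$ if there is a directed path from $x$ to $y$, and $x\ll y$ if some such path uses a declared $\ll$.
- The degree $d(x,y)$ is the largest value that can be *derived*, or $0$ if there is none. To derive a value, choose $u\sqsubseteq x$ and $v\sqsubseteq y$ that are equal (value $2$) or have a declared degree. Raise the value from $1$ to $2$ if $u\ll x$ or $v\ll y$.

An *ordered network* is a network with a linear order $\prec$ that extends $\sqsubset$.

**Lemma 4.1.** *The finite ordered networks form a Ramsey class with strong amalgamation.*

*Proof.* Let $Y$ and $Z$ agree on $Y\cap Z$. The union of their linear orders is acyclic. Extend it to a linear order and take the closure of $Y\cup Z$. A path between points of $Y$ enters and leaves $Z\setminus Y$ through $Y\cap Z$, so it can be shortened to a path in $Y$, keeping any use of $\ll$. If a degree for a pair in $Y$ is derived from $u,v\in Z$, then the two paths meet $Y\cap Z$, and the derivation can be restarted there. So $Y$ is unchanged, and likewise $Z$.

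For the Ramsey property we use a theorem of Hubička and Nešetřil [15]. A structure is *irreducible* if any two of its points occur together in a tuple of some relation. A *completion* of $C$ is an irreducible structure that admits a homomorphism from $C$ which is an embedding on irreducible substructures. Their theorem says that a hereditary class $\mathcal K$ of finite linearly ordered structures with strong amalgamation is Ramsey under the following condition. For each finite linearly ordered $C_0$ there is an $n$ such that a finite structure $C$ has a completion in $\mathcal K$ whenever

- $C_0$ is a completion of $C$,
- all irreducible substructures of $C$ are in $\mathcal K$, and
- all substructures of $C$ with at most $n$ points have a completion in $\mathcal K$.

Encode $d$ by the relations $d\ge1$ and $d=2$, and take $n=2|C_0|$. In such a $C$, the relation $\prec$ is acyclic and its paths have at most $|C_0|$ points. Extend it to a linear order and take the closure. Suppose that this adds a fact to an irreducible pair of $C$. The fact is derived from at most two paths, so the substructure on these paths has no completion in $\mathcal K$, contrary to the assumption. Hence the closure is a completion of $C$. ∎

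A linear extension of a subnetwork always extends to the whole network. So the Fraïssé limit of the ordered networks is an expansion $(\mathfrak R,\prec)$ of $\mathfrak R$ [16]. Put $G=\mathrm{Aut}(\mathfrak R,\prec)$ and $H=\mathrm{Aut}(\mathfrak R)$.

**Lemma 4.2.** *Let $Y,Z$ be disjoint finite ordered networks. Let $E\subseteq Y\times Z$ be a set of* links *such that $d(y,y')\le d(z,z')$ for all $(y,z),(y',z')\in E$. Then $Y$ and $Z$ are substructures of an ordered network on $Y\cup Z$ with $Y\prec Z$ in which, for $y\in Y$ and $z\in Z$,*

- *$y\sqsubseteq z$ if and only if $y\sqsubseteq y'$ and $z'\sqsubseteq z$ for some $(y',z')\in E$;*
- *$y\ll z$ if and only if such a link can be chosen with $y\ll y'$ or $z'\ll z$.*

*Proof.* Declare $y\sqsubseteq z$ for each link and take the closure. No path leads from $Z$ to $Y$. This gives all claims except that degrees in $Z$ are unchanged. A derivation for a pair in $Z$ starts either within $Z$ or within $Y$. In the second case its paths use links $(y,z)$ and $(y',z')$. The value derived up to $(y,y')$ is at most $d(y,y')\le d(z,z')$, so the derivation can be restarted at $(z,z')$. ∎

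Call $(a,b)$ *free* if $d(a_i,a_k)=2$ and $a_i\not\sqsubseteq b_k$ for all $i\ne k$. Let $\lhd$ be $\sqsubset$.

**Lemma 4.3.** *Properties* (F1) *and* (F2) *hold.*

*Proof.* For (F1), apply Lemma 4.2 to disjoint copies of the entries of $(a,b)$ and $(a',b')$, with links $(b_i,a'_i)$. The condition on degrees holds because all degrees among the $a'_i$ are $2$. In the result, $a_i\sqsubseteq b'_k$ if and only if $a_i\sqsubseteq b_l$ and $a'_l\sqsubseteq b'_k$ for some $l$. By freeness this forces $i=l=k$. Homogeneity of $(\mathfrak R,\prec)$ provides $\gamma$.

For (F2), apply Lemma 4.2 twice. First add points $u_1\prec\dots\prec u_k$, pairwise in $\mathsf{PO}$, with links $(u_{\pi(i)},a_i)$. Then add points $v_1\prec\dots\prec v_k$, pairwise in $\mathsf{PO}$, with links $(b_i,v_{\pi(i)})$. Now $u_l\sqsubseteq v_{l'}$ if and only if $l=l'$ and $a_i\sqsubseteq b_i$ for some $i\in\pi^{-1}(l)$. ∎

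In this construction, moreover, $u_l\ll v_l$ if and only if $a_i\ll b_i$ for some $i\in\pi^{-1}(l)$.

### 4.2. Polymorphisms

Let $\mathfrak A$ be an expansion of $(\mathfrak R;\mathcal B)$ by finitely many first-order definable relations. Its endomorphisms are embeddings of $\mathfrak R$, so it is a model-complete core. The relations $\sqsubset$ and $\not\sqsubseteq$ have the pp-definitions
$$\exists z\,(x\ \mathsf{TPP}\ z\wedge z\ \mathsf{TPP}\ y)\qquad\text{and}\qquad\exists z\,(z\ \mathsf{TPP}\ x\wedge z\ \mathsf{DC}\ y).$$
Partition $\mathcal B$ into four *sorts*: $\{\mathsf{EQ}\}$, the chains
$$\mathsf{PP}=\{\mathsf{TPP}<\mathsf{NTPP}\},\qquad \mathsf{INC}=\{\mathsf{DC}<\mathsf{EC}<\mathsf{PO}\},$$
and the converse $\mathsf{PP}^{-1}$. The union of each sort is pp-definable.

The *pattern* of an assignment $X\to\mathfrak R$ is the map $X^2\to\mathcal B$ that records the basic relations between its values. It determines which formulas the assignment satisfies. An operation on $\mathcal B$ is *compatible* if, applied pointwise to patterns on a finite set $X$, it yields a pattern that satisfies every atomic formula of $\mathfrak A$ satisfied by all the arguments. Let $\mathbf B$ be the algebra of all compatible operations. It is idempotent and preserves the sorts, and its operations commute with taking converses.

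We also need partial operations. An $n$-ary operation is *admissible* if it is defined on $\Sigma^n$ for each sort $\Sigma$, preserves the sorts, and meets the requirement above for patterns that all induce the same relation $\sqsubseteq$ on $X$. Admissible operations are idempotent and closed under composition. Compatible operations restrict to admissible ones.

Admissible operations are monotone on $\mathsf{INC}$ and on $\mathsf{PP}$. Indeed, if $x\ \mathsf{TPP}\ y$ and $z$ is incomparable with both, then $x\,t\,z$ and $y\,t'\,z$ are consistent exactly if $t\le t'$. If $x\sqsubset y$ and $y\ \mathsf{TPP}\ z$, then $x\,t\,y$ and $x\,t'\,z$ are consistent exactly if $t\le t'$.

For the rest of this subsection, let $s$ be a pseudo-Siggers polymorphism of $\mathfrak A$. We only use that $s^{\pi_1}$ and $s^{\pi_2}$ give the same pattern on all tuples. So by Theorem 2.2 we may assume that $s$ is diagonally canonical. Put $w=s^{\pi_1}$, and let $j,j'$ be the dominating arguments from Lemma 3.1.

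**Lemma 4.4.** *There is a binary compatible operation $g$ such that $g(t,t')\in\{\mathsf{EQ}\}\cup\mathsf{PP}$ only if $t,t'\in\{\mathsf{EQ}\}\cup\mathsf{PP}$, and likewise for $\mathsf{PP}^{-1}$.*

*Proof.* Given $t,t'$, choose $a,b\in\mathfrak R^6$ with $a_j\,t\,b_j$ and $a_i\,t'\,b_i$ for $i\ne j$. Choose them so that, for $i<k$, the points of $\{a_i,b_i\}$ precede those of $\{a_k,b_k\}$ and are in the relation $\mathsf{PO}$ with them. Let $g(t,t')$ be the basic relation between $s(a)$ and $s(b)$. Both $(a,b)$ and $(b,a)$ are free, so Lemma 3.1 gives the stated implications for every such choice.

We show that the choice does not matter. If $t,t'$ both lie in $\{\mathsf{EQ}\}\cup\mathsf{PP}$, or both in $\{\mathsf{EQ}\}\cup\mathsf{PP}^{-1}$, then the $G$-orbit of $(a,b)$ is unique. Otherwise $s(a)$ and $s(b)$ are incomparable, and only their degree is in question. Let $(a',b')$ be a second choice. Linking corresponding entries in Lemma 4.2 gives $\gamma\in G$ with $a_i\sqsubset\gamma a_i'$ and $b_i\sqsubset\gamma b_i'$ for all $i$. Hence
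$$d(s(a),s(b))\le d(s(\gamma a'),s(\gamma b'))=d(s(a'),s(b')).$$
Equality follows by symmetry.

Given two patterns on $X$, realise the first once and the second five times. Put the six copies in increasing order, with the first pattern in position $j$ and with $\mathsf{PO}$ between different copies. Applying $s$ shows that $g$ is compatible. ∎

**Lemma 4.5.** *For $\Sigma\in\{\mathsf{PP},\mathsf{INC}\}$ there is an admissible operation that is cyclic on $\Sigma$.*

*Proof.* Let $t\in\mathsf{PP}^n\cup\mathsf{INC}^n$. A pair $(a,b)$ is *layered of type $t$* if $a_i\,t_i\,b_i$ for all $i$, entries with different indices are in the relation $\mathsf{PO}$, and
$$a_1\prec\dots\prec a_n\prec b_1\prec\dots\prec b_n.$$
Such a pair is free and unique up to $G$. For $f\in\{s,w\}$, let $f^\dagger(t)$ be the basic relation between $f(a)$ and $f(b)$. Extend $f^\dagger$ to the other two sorts by taking converses and by idempotence.

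The operation $f^\dagger$ is admissible. To see this, take $n$ patterns on $X$ with the same $\sqsubseteq$. Identify equal points and fix a linear extension of $\sqsubset$. Realise the $i$-th pattern on $X\times\{i\}$, put $\mathsf{PO}$ between different copies, and order $X\times[n]$ lexicographically. Every pair $x\prec y$ gives a layered pair, so applying $f$ realises the required pattern.

Now let $t\in\Sigma^3$ and $\pi\in\{\pi_1,\pi_2\}$. Let $(a,b)$ be layered of type $t\circ\pi$.

If $\Sigma=\mathsf{PP}$, the construction for (F2) gives a layered pair $(u,v)$ of type $t$, and
$$s^\pi(u)\sqsubset s(a)\sqsubset s(b)\sqsubset s^\pi(v).$$
Therefore $s^\dagger(t\circ\pi)\le w^\dagger(t)$.

If $\Sigma=\mathsf{INC}$, take a layered pair $(u,v)$ of type $t$ and apply Lemma 4.2 with links $(u_{\pi(i)},a_i)$ and $(v_{\pi(i)},b_i)$. The condition on degrees holds: the only degrees below $2$ in $(a,b)$ are among the $d(a_i,b_i)$, and $d(a_i,b_i)=d(u_{\pi(i)},v_{\pi(i)})$. We get $s^\pi(u)\sqsubset s(a)$ and $s^\pi(v)\sqsubset s(b)$. Therefore $w^\dagger(t)\le s^\dagger(t\circ\pi)$.

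Suppose that the algebra of admissible operations on $\Sigma$ has a critical subuniverse. By Lemma 2.4(2), this is a two-element chain on which $s^\dagger$ and $w^\dagger$ are projections. This contradicts Lemma 2.5. So Theorem 2.3(1) applies. ∎

**Proposition 4.6.** *The algebra $\mathbf B$ has no degenerate factor.*

*Proof.* Suppose that $S$ is critical, and let $g$ be as in Lemma 4.4. The value of $g$ lies in $\mathsf{INC}$ whenever one argument does. So if $S$ meets $\mathsf{INC}$, then $S\subseteq\mathsf{INC}$ by Lemma 2.4(1).

Otherwise $S$ cannot meet both $\mathsf{PP}$ and $\mathsf{PP}^{-1}$, since $g$ maps such a pair into $\mathsf{INC}$. By symmetry, $S\subseteq\{\mathsf{EQ}\}\cup\mathsf{PP}$. Since $g(t,t')=\mathsf{EQ}$ only for $t=t'=\mathsf{EQ}$, Lemma 2.4(1) gives $S\subseteq\mathsf{PP}$.

So $S$ lies in a sort $\Sigma\in\{\mathsf{PP},\mathsf{INC}\}$. By Lemma 2.4(2), all compatible operations are projections on $S$. We obtain a contradiction by constructing a compatible operation that is cyclic on $\Sigma$.

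Let $c$ be the operation from Lemma 4.5 and let $p$ be its arity. Put
$$g_p(t_1,\dots,t_p)=g(t_1,g(t_2,\dots g(t_{p-1},t_p)\dots)).$$
Define $\Phi\colon\mathcal B^p\to\mathcal B^p$ by applying $g_p$ to the $p$ cyclic shifts of the argument. Then $\Phi$ commutes with the cyclic shift.

We claim that all entries of $\Phi^2(t)$ have the same sort. This is clear if all entries of $t$ have the same sort. If $t$ lies in neither $(\{\mathsf{EQ}\}\cup\mathsf{PP})^p$ nor $(\{\mathsf{EQ}\}\cup\mathsf{PP}^{-1})^p$, then $\Phi(t)\in\mathsf{INC}^p$. In the remaining case, up to converses, $t$ has entries in both $\{\mathsf{EQ}\}$ and $\mathsf{PP}$. Then $\Phi(t)\in(\mathsf{PP}\cup\mathsf{INC})^p$, and one of the previous two cases applies to $\Phi(t)$.

Thus $\Phi^2$ turns any $p$ patterns into $p$ patterns with the same $\sqsubseteq$. Hence $c\circ\Phi^2$ is compatible, and it is cyclic on $\Sigma$. ∎

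### 4.3. Classification

**Theorem 4.7.** *Let $\mathfrak A$ be a first-order expansion of the basic relations of RCC8 with a finite signature. Exactly one of the following holds.*

- *$\mathfrak A$ has a pseudo-Siggers polymorphism, and $\mathrm{CSP}(\mathfrak A)$ is in Datalog.*
- *$\mathfrak A$ pp-interprets $K_3$ with parameters, and $\mathrm{CSP}(\mathfrak A)$ is NP-complete.*

*Proof.* The network axioms involve at most three points. So a map $X^2\to\mathcal B$ is a pattern if and only if it is one on every triple. In particular, $\mathrm{CSP}(\mathfrak A)$ is in NP. By Theorem 2.1, it remains to treat the case in which $\mathfrak A$ has a pseudo-Siggers polymorphism.

Consider the finite structure on $\mathcal B$ whose relations are the set of all patterns on three points and, for each relation $R$ of $\mathfrak A$, the set of patterns of tuples in $R$. It is preserved by $\mathbf B$. Its CSP is therefore in Datalog, by Proposition 4.6 and Theorem 2.3(2).

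An instance of $\mathrm{CSP}(\mathfrak A)$ with variables $X$ translates into an equivalent instance of this finite CSP with variables $X^2$. Each constraint of the new instance is specified by equalities and atomic formulas of the old one. So the Datalog program can be pulled back to $\mathrm{CSP}(\mathfrak A)$. ∎

## 5. Set Constraints

Set constraints add two difficulties. Their templates need not be cores, and local consistency of types does not in general imply satisfiability. After some preparation (Section 5.1), we deal with both by means of saturated diagrams (Section 5.2). We then analyse the polymorphisms (Section 5.3) and prove the dichotomy (Section 5.4).

### 5.1. Diagrams

Let $\mathbb B$ be the countable atomless Boolean algebra, viewed as an algebra of sets with top element $\mathbf 1$. The *diagram* $T(a)$ of $a\in\mathbb B^k$ is the set of all $t\in\{0,1\}^k$ with
$$\bigcap_{t_i=1}a_i\cap\bigcap_{t_i=0}\neg a_i\ne\emptyset.$$
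Its members are called *cells*. Every nonempty subset of $\{0,1\}^k$ is a diagram, and diagrams correspond to orbits of $\mathrm{Aut}(\mathbb B)$.

A *set constraint language* is a structure on $\mathbb B$ with finitely many relations, each first-order definable in $\mathbb B$. Equivalently, each relation is defined by a Boolean combination of equations between terms. Interpreting these formulas over the subsets of $\mathbb N$, as in [7], gives the same CSP. This CSP is in NP [18].

By [16], $\mathbb B$ has a linear order $\prec$ such that $G=\mathrm{Aut}(\mathbb B,\prec)$ is extremely amenable. The $G$-orbits of tuples correspond to diagrams with a linear order on the cells, and every such order occurs. The cells of a subtuple are ordered according to their last extensions.

The last cell is the *root*. An element is *large* if its root is $1$, and *small* otherwise. The large elements form an ultrafilter $\mathcal U$, and we write $\mathcal S$ for the set of small elements. Let $H$ be the stabiliser of $\mathcal U$ in $\mathrm{Aut}(\mathbb B)$. Its orbits correspond to *rooted diagrams*, that is, diagrams with a distinguished cell.

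An element is *proper* if it differs from $\emptyset$ and $\mathbf 1$. The *status* of an element is its place in the chain
$$\mathsf 0<\mathsf{sm}<\mathsf{lg}<\mathsf 1,$$
according to whether it is empty, proper and small, proper and large, or $\mathbf 1$. The *nerve* of $a\in\mathbb B^k$ is $N(a)=\{K\subseteq[k]\mid\bigcap_{i\in K}a_i\ne\emptyset\}$. Statuses and nerves are monotone under componentwise inclusion.

Order the cells of a free product of six copies of $(\mathbb B,\prec)$ lexicographically, and embed the result into $(\mathbb B,\prec)$. This gives self-embeddings $\alpha_1,\dots,\alpha_6$ such that, for all tuples $a^i$,
$$T(\alpha_1a^1,\dots,\alpha_6a^6)=T(a^1)\times\dots\times T(a^6),$$
with the lexicographic order. For an operation $f$ of arity $n\le6$, put
$$f^*(x_1,\dots,x_n)=f(\alpha_1x_1,\dots,\alpha_nx_n).$$

**Lemma 5.1.**

1. *Let $a,b$ be tuples over $\mathcal S$. Let $J\subseteq T(a)\times T(b)$ project onto $T(a)$ and contain $\{0\}\times T(b)$. Then $T(a,\gamma b)=J$ for some $\gamma\in G$.*
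2. *Let $a,b$ be tuples of equal length over $\mathcal S\cup\{\mathbf 1\}$. If $N(a)\subseteq N(b)$ and $a_i=\mathbf 1$ implies $b_i=\mathbf 1$, then $a\subseteq\gamma b$ componentwise for some $\gamma\in G$.*

*Proof.* For (1), list first the members of $J$ with nonzero first part, sorted by that part. Then list $\{0\}\times T(b)$ in the order of $T(b)$. This order induces the given orders on $T(a)$ and $T(b)$. For (2), discard the coordinates with $b_i=\mathbf 1$ and apply (1) to $J=\{(t,u)\in T(a)\times T(b)\mid t\le u\}$. ∎

Call $(a,b)$ *free* if all entries are small, all $a_i$ are nonempty, and the diagram of $(a,b)$ is the product of the diagrams $T(a_i,b_i)$. Let both $\sqsubseteq$ and $\lhd$ be $\subseteq$.

**Lemma 5.2.** *Properties* (F1) *and* (F2) *hold.*

*Proof.* For (F1), apply Lemma 5.1(1) to the product of the sets
$$J_i=\{(t,u)\in T(a_i,b_i)\times T(a_i',b_i')\mid t_2\le u_1\}.$$
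Each $J_i$ projects onto $T(a_i,b_i)$, since $a_i'\ne\emptyset$. Then $b_i\subseteq\gamma a_i'$, and $(a,\gamma b')$ is free. If $a_i\not\subseteq b_i$, then $((1,0),(0,0))\in J_i$. If $a_i'\not\subseteq b_i'$, then $(t,(1,0))\in J_i$ for some $t$ with $t_1=1$. In both cases $a_i\not\subseteq\gamma b'_i$. If both inclusions hold, then $a_i\subseteq\gamma b_i'$.

For (F2), take $u_l=\bigcap_{\pi(i)=l}a_i$ and $v_l=\bigcup_{\pi(i)=l}b_i$. ∎

### 5.2. Saturated Diagrams

From now on, $\mathfrak A$ is a set constraint language that contains $\subseteq$, $\parallel$ and $\neq$. A *literal* is a variable or its complement. For a literal $\ell$, the conditions $z\subseteq\ell$ and $z\parallel\ell$ are expressed by $\subseteq$ or $\parallel$. The condition $z=\emptyset$ is $z\parallel z$, so $z\ne\emptyset$ is pp-definable too. It follows that "$t$ is a cell of $x$" is pp-definable. In particular, endomorphisms can only enlarge diagrams.

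A tuple, or its diagram, is *saturated* if no endomorphism of $\mathfrak A$ changes the diagram. Subtuples of saturated tuples are saturated, and entries may be repeated.

**Lemma 5.3.** *The set of tuples with a given saturated diagram is pp-definable.*

*Proof.* Let $f$ be a polymorphism and let $\beta_1a,\dots,\beta_na$ be tuples in this set, with $\beta_i\in\mathrm{Aut}(\mathbb B)$. Their image under $f$ is the image of $a$ under the endomorphism $x\mapsto f(\beta_1x,\dots,\beta_nx)$. ∎

A relation $C(x,z)$ is a *cover relation* if it implies $x\cup z=\mathbf 1$ and holds whenever $x\cup z=\mathbf 1$ and $x\cap z\neq\emptyset$.

**Proposition 5.4.** *If $\mathrm{CSP}(\mathfrak A)$ is not NP-hard, then one of the following holds.*

- **(H)** *All saturated diagrams are closed under componentwise minimum.*
- **(M)** *Condition* (H) *fails, all saturated diagrams are closed under componentwise majority, and a cover relation is pp-definable.*

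*If* (H) *fails and all saturated diagrams are closed under majority, then* (M) *holds.*

*Proof.* A diagram is defined by its *prime implicates*, the minimal clauses that all its cells satisfy. It is closed under minimum exactly if these have at most one positive literal. It is closed under majority exactly if they have at most two literals.

Suppose that (H) fails. Then some saturated diagram has a prime implicate with at least two positive literals. If this clause has length two, let $T$ be the projection of the diagram to its variables. Then $T$ contains $01$ and $10$ but not $00$, so
$$\exists x',z'\ \big(T(x',z')=T\ \wedge\ x'\subseteq x\ \wedge\ z'\subseteq z\big)$$
pp-defines a cover relation $C$. This proves the last statement.

If (M) fails too, there is thus a saturated diagram $T$ with a prime implicate $\ell_1\vee\dots\vee\ell_n$, where $n\ge3$, such that $\ell_1,\ell_2$ are positive or $C$ is available. Project $T$ to the variables of this clause. By minimality, for each $i$ it has a cell $t^i$ that satisfies only $\ell_i$. Define $R(u,v,w)$ by
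$$\exists x\ \Big(T(x)=T\ \wedge\ \ell_1\subseteq v\ \wedge\ \ell_2\subseteq w\ \wedge\ \bigwedge_{i\ge3}u\parallel\ell_i\Big).$$
If $\ell_1=\neg x_1$, we replace $\ell_1\subseteq v$ by $C(x_1,v)$, and similarly for $\ell_2$.

The relation $R$ implies $u\subseteq v\cup w$. Conversely, it holds whenever $u\subseteq v\cup w$ and $(v\cap w)\setminus u\ne\emptyset$. To see this, assign $t^1$ to $u\cap v$ and $t^2$ to $u\setminus v$. Split $(v\cap w)\setminus u$ among all cells of $T$, and assign $t^3$ to the rest of $\mathbf 1$.

We reduce from 3-SAT with three distinct variables per clause. Use a variable $u$, a variable $v_\lambda$ for each propositional literal $\lambda$, and a variable $w_K$ for each clause $K=\lambda_1\vee\lambda_2\vee\lambda_3$. The constraints are
$$u\ne\emptyset,\qquad v_\lambda\parallel v_{\neg\lambda},\qquad R(u,v_{\lambda_1},w_K),\qquad R(w_K,v_{\lambda_2},v_{\lambda_3}).$$
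In a solution, a point of $u$ lies in $v_\lambda$ for some $\lambda$ of each clause. So the formula is satisfiable.

Conversely, fix a satisfying assignment and pairwise disjoint nonempty sets $U$, $P_K$ and $Q_K$. Put $u=U$. Let $v_\lambda$ be the union of $P_K\cup Q_K$ over the clauses $K$ containing $\lambda$, together with $U$ if $\lambda$ is true. Let $w_K$ be $P_K$, together with $U$ if $\lambda_2$ or $\lambda_3$ is true. Then $P_K\subseteq(v_{\lambda_1}\cap w_K)\setminus u$ and $Q_K\subseteq(v_{\lambda_2}\cap v_{\lambda_3})\setminus w_K$, and all constraints hold. ∎

### 5.3. Polymorphisms

In this subsection, the model-complete core of $\mathfrak A$ has a pseudo-Siggers polymorphism, and (H) or (M) holds. We define a set $D$ and the *label* of a tuple over $D$.

- In case (H), $D=\mathcal S\cup\{\mathbf 1\}$, and the label consists of the statuses of the entries and the nerve.
- In case (M), $D=\mathbb B$, and the label consists of the statuses of the entries.

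Labels are ordered componentwise. In both cases the label determines the root. In case (H), the diagram determines the label.

A polymorphism is *tidy* if it has the following properties.

- It is diagonally canonical with respect to $G\le H$.
- Its range lies in $D$, and all tuples over its range are saturated.
- It maps arguments from $D$ that all have status $\mathsf{sm}$, or all have status $\mathsf{lg}$, to an element of that status.

**Lemma 5.5.** *There is a tidy polymorphism $s$ such that $s^{\pi_1}$ and $s^{\pi_2}$ give the same diagram on all tuples.*

*Proof.* Let $\mathfrak C$ be the model-complete core, with homomorphisms $\iota\colon\mathfrak C\to\mathfrak A$ and $\kappa\colon\mathfrak A\to\mathfrak C$. Let $c$ be a tuple over $\mathfrak C$ and $e$ an endomorphism of $\mathfrak A$. Some automorphism $\beta$ of $\mathfrak C$ maps $\kappa e\iota(c)$ to $c$, so $\iota\beta\kappa$ maps $e\iota(c)$ back to $\iota(c)$. Hence $\iota(c)$ is saturated.

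Take this $\beta$ for $e=\mathrm{id}$. For each endomorphism $e'$ of $\mathfrak C$, the endomorphism $\iota e'\beta\kappa$ maps $\iota(c)$ to $\iota e'(c)$, so these tuples have the same diagram. Therefore, if $s_0$ is a pseudo-Siggers polymorphism of $\mathfrak C$, then $s=\iota s_0(\kappa x_1,\dots,\kappa x_6)$ has saturated range and the required property of diagrams.

In case (H), consider the complements of the values of $s$ other than $\mathbf 1$. They have the finite intersection property, by closure under minimum. In case (M), consider the values $s(x)$ where all $x_i$ have status $\mathsf{lg}$, and the complements $\neg s(x)$ where all $x_i$ have status $\mathsf{sm}$. They have the finite intersection property, because a cell common to all arguments is a cell of the value.

Extend this family to an ultrafilter. Since $\mathrm{Aut}(\mathbb B)$ is transitive on ultrafilters, we may compose $s$ with an automorphism so that the ultrafilter is $\mathcal U$. As polymorphisms preserve properness, $s$ now has the last two properties of a tidy polymorphism. Finally apply Theorem 2.2, which keeps all properties obtained so far. ∎

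Fix $s$ and put $w=s^{\pi_1}$. The endomorphism $e(x)=s(x,\dots,x)$ maps every tuple to a saturated tuple over $D$.

Let $j,j'$ be the dominating arguments of $s$. Let $g_0(x,y)$ be $s^*$ with $x$ in position $j$ and $y$ in all other positions. By Lemmas 3.1 and 5.2, for small $p,p',q,q'$ with $p,q\ne\emptyset$,
$$g_0(p,q)\subseteq g_0(p',q')\quad\Longrightarrow\quad p\subseteq p'\ \text{ and }\ q\subseteq q'.\tag{1}$$

**Lemma 5.6.** *Let $f$ be tidy. For tuples $a^1,\dots,a^n$ over $D$, the label of $f^*(a^1,\dots,a^n)$ is a monotone function of their labels. This function is idempotent on labels of saturated tuples.*

*Proof.* In case (M), the statuses of $x_1,\dots,x_n$ determine the $G$-orbit of $(\alpha_1x_1,\dots,\alpha_nx_n)$, and hence the status of $f^*(x_1,\dots,x_n)$. The function is monotone because $f^*$ preserves $\subseteq$. It is idempotent by tidiness and Lemma 5.3.

In case (H), the label of the concatenation $(\alpha_1a^1,\dots,\alpha_na^n)$ is a monotone function of the labels of the $a^i$. Suppose that two concatenations $b,b'$ have labels $L\le L'$. Lemma 5.1(2) gives $b\subseteq\gamma b'$, so $f(b)\subseteq f(\gamma b')$. The tuples $f(\gamma b')$ and $f(b')$ have the same label. Hence the function is well defined and monotone. For saturated $a$, the tuple $f^*(a,\dots,a)$ has the diagram of $a$, which gives idempotence. ∎

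**Lemma 5.7.** *Let $a^1,a^2,a^3$ be tuples over $\mathcal S\cup\{\mathbf 1\}$ and let $\pi\in\{\pi_1,\pi_2\}$. There are tuples $r\subseteq r'$ with the diagrams of $w^*(a^1,a^2,a^3)$ and $s^*(a^{\pi(1)},\dots,a^{\pi(6)})$, respectively. For tuples over $\mathcal U\cup\{\emptyset\}$ the same holds with $r\supseteq r'$.*

*Proof.* Consider the concatenations
$$b=(\alpha_{\pi(i)}a^{\pi(i)})_{i\in[6]},\qquad b'=(\alpha_ia^{\pi(i)})_{i\in[6]}.$$
They have the same statuses. We have $N(b)\subseteq N(b')$, because the six blocks of $b'$ are independent. Lemma 5.1(2) gives $b\subseteq\gamma b'$. Take $r=s(b)$ and $r'=s(\gamma b')$. For the second statement, apply Lemma 5.1(2) to the complements. ∎

Case (M) needs one more polymorphism.

**Lemma 5.8.** *In case* (M) *there is a tidy ternary polymorphism $h$ that acts as the majority operation on the statuses $\{\mathsf{sm},\mathsf{lg}\}$ and satisfies $T(h(a,b,c))\supseteq T(a)\cup T(b)\cup T(c)$ for all tuples of proper elements.*

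*Proof.* Let $R$ be a pp-definable relation whose tuples have only proper entries. A *requirement* is a statement $\ell\cap\ell'\ne\emptyset$ about two literals.

*Claim.* Requirements that can each be met in $R$ can be met simultaneously.

Requirements are pp-definable and can be added to $R$. So by induction it suffices to consider two of them, $\ell_1\cap\ell_2\ne\emptyset$ and $\ell_3\cap\ell_4\ne\emptyset$. Suppose that they exclude each other. Let $C$ be the cover relation. Let $Q(y,z,v)$ say that there are a tuple in $R$ and an element $x$ with
$$x\subseteq\ell_1,\qquad y\subseteq\ell_2,\qquad v\subseteq\ell_3,\qquad v\subseteq\ell_4,\qquad C(x,z).$$
If $v\neq\emptyset$, then $x\parallel y$ and hence $y\subseteq z$. Moreover, $Q$ has two tuples with $y\ne\emptyset$ and $y\cup z\ne\mathbf 1$, as follows.

- One has $v=\emptyset$ and $y\not\subseteq z$. Take $x=\ell_1\cap\ell_2\neq\emptyset$. Take disjoint nonempty $y,x'\subseteq x$ that do not cover $x$, and put $z=\neg x\cup x'$.
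- The other has $v\ne\emptyset$. Take $v=\ell_3\cap\ell_4\neq\emptyset$ and disjoint nonempty $x\subseteq\ell_1$ and $y\subseteq\ell_2$. Put $z=\neg x\cup x'$ with $\emptyset\ne x'\subsetneq x$.

The pp-formula
$$\exists v,v'\ \big(Q(y,z,v)\wedge Q(y',z',v')\wedge v\ne v'\big)$$
implies $y\subseteq z\vee y'\subseteq z'$. Combine the two tuples above by $\alpha_1$ and $\alpha_2$, in either order. This gives one solution with $y\not\subseteq z$ and one with $y'\not\subseteq z'$. Both have $y,y'\neq\emptyset$. Both have the zero cell, so we may move them into $\mathcal S$ by automorphisms. By (1), their image under $g_0$ violates both inclusions. This contradiction proves the claim.

Let $a,b,c$ be tuples of proper elements. Apply the claim to the pp-definable relation consisting of all $f(a,b,c)$, where $f$ is a polymorphism, and then apply $e$. We obtain a polymorphism $f$ with saturated range such that $f(a,b,c)$ meets every requirement met by $a$, $b$ or $c$. A diagram closed under majority is determined by its binary projections. So $T(f(a,b,c))\supseteq T(a)\cup T(b)\cup T(c)$. By the usual compactness argument for oligomorphic groups, a single polymorphism $h$ with saturated range has this property for all such $a,b,c$.

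The diagram of $h(a,b,c)$ then contains the majority of the three roots. So some ultrafilter contains $h(x,y,z)$, for proper $x,y,z$, exactly if at least two of them are large. Move it to $\mathcal U$ and apply Theorem 2.2. ∎

Put $g=g_0$ in case (H), and $g(x,y)=h^*(x,y,y)$ in case (M).

**Lemma 5.9.** *Let $a,b$ be saturated tuples over $D$ with the same label. Then $r=g(a,b)$ has that label, and $T(r)\supseteq T(a)\cup T(b)$.*

*Proof.* The label is the same by Lemma 5.6. In case (M), Lemma 5.8 applies to the proper coordinates, and the other coordinates are constant.

In case (H), we may discard the coordinates equal to $\mathbf 1$, so that all entries are small. The zero cell belongs to $T(r)$. Let $t\in T(a)$ have support $K\ne\emptyset$. Then $K\in N(r)$, so $T(r)$ has a least cell $t'\ge t$.

Suppose that $t'_z=1$ and $t_z=0$ for some $z$. Put $p=\bigcap_{i\in K}a_i$ and $q=\bigcap_{i\in K}b_i$. These sets are nonempty, and
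$$g(p,q)\subseteq\bigcap_{i\in K}r_i\subseteq r_z=g(a_z,b_z).$$
By (1), $p\subseteq a_z$, which contradicts $t\in T(a)$. So $t=t'\in T(r)$. The argument for $T(b)$ is the same. ∎

### 5.4. Classification

**Theorem 5.10.** *Let $\mathfrak A$ be a set constraint language that contains $\subseteq$, $\parallel$ and $\neq$. Suppose that*

1. *the model-complete core of $\mathfrak A$ has a pseudo-Siggers polymorphism, and*
2. *the saturated diagrams are all closed under minimum, or all closed under majority.*

*Then $\mathrm{CSP}(\mathfrak A)$ is in Datalog. If (1) or (2) fails, then $\mathrm{CSP}(\mathfrak A)$ is NP-complete.*

*Proof.* Hardness follows from Theorem 2.1 and from the reduction in the proof of Proposition 5.4. Assume (1) and (2), so that Section 5.3 applies. Let $m$ be twice the largest arity of a relation of $\mathfrak A$.

*The finite CSP.* Let $\mathcal T$ be the set of rooted diagrams of saturated $m$-tuples over $D$. Each map $\sigma\colon[m]\to[m]$ induces a map $T\mapsto T^\sigma$ on $\mathcal T$, by passing from $a$ to $a\circ\sigma$. Equip $\mathcal T$ with the graphs of these maps. For each $k$-ary relation $R$ of $\mathfrak A$, add the unary relation saying that the first $k$ coordinates lie in $R$.

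An instance of $\mathrm{CSP}(\mathfrak A)$ with variables $X$ gives an instance over $\mathcal T$ with a variable $T_x$ for each $x\in X^m$. We require $T_{x\circ\sigma}=(T_x)^\sigma$ for all $x$ and $\sigma$. We also require the unary relation for $R$ at $T_x$ whenever $R(x_1,\dots,x_k)$ is a constraint. A solution of the original instance, composed with $e$, solves the new one.

Conversely, a solution of the new instance gives a saturated diagram $T_K\subseteq\{0,1\}^K$ for each nonempty $K\subseteq X$ with $|K|\le m$. These diagrams project onto each other. Let $W$ be the set of maps $X\to\{0,1\}$ whose restriction to each constraint scope $K$ lies in $T_K$. We show that, for each scope $K$, every $t\in T_K$ extends to a member of $W$. Any tuple with diagram $W$ then solves the original instance.

In case (H), give $y\in X$ the value that it has in the least extension of $t$ in $T_{K\cup\{y\}}$. For a scope $K'$, the least extension of $t$ in $T_{K\cup K'}$ restricts to these least extensions. So the resulting map lies in $W$.

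In case (M), extend $t$ one variable at a time, respecting all diagrams on two variables. Each assigned variable allows a nonempty subset of $\{0,1\}$ for the next variable. Any two of these subsets intersect, by the diagrams on three variables. So they have a common element. The resulting map lies in $W$, since each $T_{K'}$ is determined by its binary projections.

As in Theorem 4.7, it remains to find an idempotent algebra on $\mathcal T$ that preserves these relations and has no degenerate factor.

*The algebra.* Let $f$ be one of $s^*$, $w^*$, $g$ and, in case (M), $h^*$. Let $\mathcal P_f$ be the set of polymorphisms of the same arity that have saturated range in $D$ and act like $f$ on the labels of saturated tuples over $D$. For $T_1,\dots,T_n\in\mathcal T$, consider the rooted diagrams of all tuples
$$f'(a^1,\dots,a^n),\qquad f'\in\mathcal P_f,\quad a^i\text{ with rooted diagram }T_i.$$
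They all have the same label, and we claim that one of them contains all the others.

The set $\mathcal P_f$ is closed under moving the arguments by elements of $H$. So any two of these diagrams come from $f_1,f_2\in\mathcal P_f$ applied to the same tuples. By Lemma 5.9, $g(f_1,f_2)$ lies in $\mathcal P_f$ and gives a diagram containing both. Let $F_f(T_1,\dots,T_n)$ be the largest diagram.

The operation $F_f$ is idempotent, by Lemmas 5.3 and 5.6. It preserves the unary relations, since its value is attained by a polymorphism. Every tuple with rooted diagram $T_i^\sigma$ is of the form $a\circ\sigma$ for some $a$ with rooted diagram $T_i$. Also, $T\mapsto T^\sigma$ preserves containment. Hence $F_f$ commutes with this map.

*No degenerate factor.* Suppose that $S$ is a critical subuniverse of $\mathcal T$ with the operations $F_f$.

First assume that all members of $S$ have the same label. By Lemma 5.9, $F_g(T,T')\supseteq T\cup T'$ on $S$. So $S$ has a largest member $M$, and $F_g(M,T)=F_g(T,M)=M$ for all $T\in S$. This contradicts Lemma 2.4(1).

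Otherwise we map $S$ onto a chain of labels with at least two elements. If the statuses differ at some coordinate, take the status at that coordinate. If not, we are in case (H) and the nerves differ. Take a minimal $K\subseteq[m]$ that belongs to some but not all of the nerves. All the nerves contain the proper subsets of $K$, so the restrictions of the labels to $K$ form a two-element chain.

In either case the map is a homomorphism, and the operations on its image are monotone by Lemma 5.6. By Lemma 2.4(2), the image is a chain $L<L'$ on which all our operations are projections.

This chain is not $\{\mathsf{sm},\mathsf{lg}\}$, since $h^*$ is the majority operation there. So $L$ and $L'$ are both labels of tuples over $\mathcal S\cup\{\mathbf 1\}$, or both labels of tuples over $\mathcal U\cup\{\emptyset\}$. They differ in whether an entry is $\emptyset$, in whether an entry is $\mathbf 1$, or in the nerve. These data are determined by the diagram and are monotone under inclusion.

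Let $\sigma$ and $\tau$ be the operations induced by $s^*$ and $w^*$ on $\{L,L'\}$. Lemma 5.7 gives $\tau\le\sigma^{\pi_1}$ and $\tau\le\sigma^{\pi_2}$, or both reverse inequalities. This contradicts Lemma 2.5. Theorem 2.3(2) completes the proof. ∎

Condition (2) cannot be dropped. The atomless Boolean algebra with the graphs of its operations and with $\neq$ has a pseudo-Siggers polymorphism, but its CSP is NP-hard [1].

## 6. Conclusions and Open Problems

We have shown that two large families of CSPs about regions contain only problems in Datalog and NP-complete problems. In both families, domination on a product of independent copies controls the inclusion order. Monotonicity then excludes affine behaviour, which explains why local consistency suffices in all tractable cases.

Three extensions remain open. The first is to classify the languages that lack the basic relations. They include the temporal CSPs, so further algorithms are needed. The second is to allow Boolean terms inside the topological relations, which would give a common generalisation of Theorems 4.7 and 5.10. A point at which several boundaries meet cannot in general be transported along inclusions, so our monotonicity arguments do not apply. The third is to give syntactic descriptions of the tractable languages, like those known for temporal constraints and for $\mathcal{EI}$.
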